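# A short Hamiltonian proof of local well-posedness for the full dispersion Boussinesq system with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Kalisch–Pilod well-posedness theorem. We use the full Hessian of the Hamiltonian as the energy, so that all terms that lose derivatives cancel in one identity. A single linear estimate then yields existence, uniqueness and continuous dependence, in one and two dimensions at once. The proof works for $s>3/2$ and needs neither non-cavitation nor a curl-free velocity.

## 1. Introduction

Let $d\in\{1,2\}$ and $\beta>0$. We consider

$$
\partial_t\eta+\nabla\cdot\big(K(D)u+\eta u\big)=0,\qquad
\partial_tu+\nabla\big(\eta+\tfrac12|u|^2\big)=0, \tag{1}
$$

where $x\in\mathbb R^d$, $\eta(x,t)\in\mathbb R$, $u(x,t)\in\mathbb R^d$, and

$$
K(\xi)=\frac{\tanh|\xi|}{|\xi|}\,(1+\beta|\xi|^2).
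$$

Write $U=(\eta,u)$ and

$$
X^r=H^r(\mathbb R^d)\times H^{r+1/2}(\mathbb R^d)^d,\qquad
\|U\|_r^2=\|\eta\|_{H^r}^2+\|u\|_{H^{r+1/2}}^2 .
$$

**Theorem.** *Let $s>3/2$. There is a non-increasing function $R\mapsto T(R)>0$ with the following properties.*

1. *If $\|U_0\|_s\le R$, then (1) has a solution $U\in C([0,T(R)];X^s)$ with $U(0)=U_0$.*
2. *For any $T'>0$, two solutions in $C([0,T'];X^s)$ with the same initial value coincide.*
3. *The map $U_0\mapsto U$ is continuous from the ball $\{\|U_0\|_s\le R\}$ of $X^s$ to $C([0,T(R)];X^s)$.*

### Previous results

Kalisch and Pilod [KP] proved these conclusions for $s>2+d/2$. They assumed the non-cavitation condition $1+\eta_0\ge h_0>0$ and, for $d=2$, that $\operatorname{curl}u_0=0$. The theorem above contains both parts of theirs. (Their statement calls $T$ "non-decreasing" in the norm. This is a slip: the time constructed in their Section 5 decreases with the norm.)

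Their proof adds the cubic term $\int\eta\,|\langle D\rangle^su|^2$ to the Sobolev energy, and makes a second computation for the difference of two solutions. It uses the Kato–Ponce estimate, the fractional Leibniz rule and a commutator estimate for $|D|^{1/2}$. It ends by appealing to compactness and to the Bona–Smith method [BS].

Wang [W] gave an alternative proof with a nonlocal symmetrizer. In the account of [P, §1], on which we rely, this symmetrizer is $\operatorname{diag}(1,K(D)+\eta)$. Paulsen [P] developed it into a detailed proof on long time intervals, with $s>2$ when $d=1$. Kamet and Tesfahun [KT] recently obtained longer lifespans for $\beta>1/3$ and $s>5/2+d/4$, under the non-cavitation and curl-free assumptions. Both [P] and [KT] use commutator estimates involving $K(D)$ and the Bona–Smith method. They also track small physical parameters, a separate question that we do not address.

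### What is new

The energies just described are diagonal in $(\eta,u)$, so the transport terms must be commuted with a nonlocal operator and estimated one by one. We keep the off-diagonal part of the Hessian of the Hamiltonian. The proof simplifies in three ways.

* **One identity replaces the term-by-term energy computations.** No commutator with $K(D)$ occurs. We use only that $K$ is real and even and that, for some $\kappa\in(0,1]$,
$$
\kappa\langle\xi\rangle\le K(\xi)\le\kappa^{-1}\langle\xi\rangle,\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}. \tag{2}
$$
This holds because $K(\xi)/\langle\xi\rangle$ is continuous and positive and tends to $\beta$ at infinity.
* **There is no separate estimate for differences.** The difference of two solutions solves exactly the equation linearized at their midpoint.
* **There is no compactness or Bona–Smith step.** One inequality, (12), gives both the convergence of the approximations in $C([0,T];X^s)$ and the continuity of the flow.

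The lower regularity threshold and the removal of the two assumptions on the data require no extra argument.

The underlying ideas have classical sources. Symmetrizing by the Hessian of a conserved quantity goes back to Godunov [G] and Friedrichs–Lax [FL]. Its use for differences is related to Dafermos's relative entropy [D]. For Hamiltonian structures and symmetrizers of Boussinesq systems, see [SX, SWX]. Obtaining continuity of the flow from frequency-weighted bounds is in the spirit of [KoTz, ABITZ].

We use no result from these papers. Besides the inequalities of Hölder, Young and Gronwall, Plancherel's theorem and the Picard theorem for ODEs in Banach spaces, we need only two Sobolev facts. For $d\le2$, we have $H^{1/2}\subset L^4$. For $s>d/2$, the space $H^s$ is an algebra embedded in $L^\infty$.

## 2. Hamiltonian form

Fix $s>3/2$ and write $\|\cdot\|=\|\cdot\|_0$. Let $(\cdot\mid\cdot)$ be the real $L^2$ pairing, under which the dual of $X^0$ is $L^2\times(H^{-1/2})^d$. Constants $C$ depend only on $d,s,\kappa$. Constants $C_R$ may also depend, non-decreasingly, on $R$.

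For $U=(\eta,u)$ and $V=(\zeta,v)$, put

$$
JV=-(\nabla\cdot v,\ \nabla\zeta),\qquad LV=(\zeta,\ K(D)v),\qquad B(U,V)=(u\cdot v,\ \eta v+\zeta u).
$$

Then (1) reads

$$
\partial_tU=F(U):=J\big(LU+\tfrac12B(U,U)\big).
$$

The expression in parentheses is the gradient of the Hamiltonian $\frac12\int(\eta^2+u\cdot K(D)u+\eta|u|^2)$. Its Hessian at $W$ is

$$
S_W=L+B(W,\cdot).
$$

Since $B$ is bilinear and symmetric,

$$
F(U)-F(\tilde U)=JS_W(U-\tilde U),\qquad W=\tfrac12(U+\tilde U). \tag{3}
$$

The trilinear form

$$
(B(U,V)\mid \tilde V)=\int\big(\tilde\zeta\,u\cdot v+\eta\,v\cdot\tilde v+\zeta\,u\cdot\tilde v\big)\,dx
$$

is symmetric in its three arguments. By Hölder's inequality and $H^{1/2}\subset L^4$,

$$
|(B(U,V)\mid\tilde V)|\le C\|U\|\,\|V\|\,\|\tilde V\|. \tag{4}
$$

Thus $S_W$ is a symmetric operator from $X^0$ to its dual, of norm at most $C(1+\|W\|)$.

By (2) and the algebra property, $U\mapsto LU+\frac12B(U,U)$ is the sum of a bounded linear map and a bounded quadratic map from $X^s$ to $H^s\times(H^{s-1/2})^d$. Hence $F:X^s\to X^{s-3/2}$ is Lipschitz on bounded sets, and

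$$
\|F(U)\|\le\|F(U)\|_{s-3/2}\le C_1\big(\|U\|_s+\|U\|_s^2\big). \tag{5}
$$

In particular, every distributional solution in $C([0,T];X^s)$ belongs to $C^1([0,T];X^0)$.

Finally, let $P_n$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\le n\}}$, and let $P_\infty$ be the identity.

## 3. The linear estimate

**Lemma 1.** *There are $\delta\in(0,1]$ and a non-decreasing function $A(R)\ge1$ with the following property. Let $0<T\le1$ and $1\le n\le\infty$. Suppose that $W,V\in C^1([0,T];X^0)$ and $G\in C([0,T];X^0)$ satisfy*

$$
\partial_tV=P_nJS_WV+G,\qquad \|W(0)\|_s\le R,\qquad \int_0^T\|\partial_tW\|\,dt\le\delta .
$$

*Then*

$$
\sup_{[0,T]}\|V\|\le A(R)\Big(\|V(0)\|+\int_0^T\|G\|\,dt\Big).
$$

*Proof.* Write $V=(\zeta,v)$ and set

$$
E=(S_WV\mid V)+\lambda\|v\|_{H^{-1/2}}^2 ,
$$

where $\lambda$ is chosen below.

*Coercivity.* By (2), $(LV\mid V)\ge\kappa\|V\|^2$. We have $\|W(0)\|_{L^\infty}\le CR$ and $\|v\|_{L^2}^2\le\|v\|_{H^{1/2}}\|v\|_{H^{-1/2}}$. So, by Young's inequality,

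$$
\begin{aligned}
|(B(W(0),V)\mid V)|&\le CR\,\|V\|\,\|v\|_{L^2}\le CR\,\|V\|^{3/2}\|v\|_{H^{-1/2}}^{1/2}\\
&\le\tfrac\kappa4\|V\|^2+\lambda\|v\|_{H^{-1/2}}^2
\end{aligned}
$$

if $\lambda$ is a sufficiently large constant times $R^4$. By (4),

$$
|(B(W(t)-W(0),V)\mid V)|\le C\delta\|V\|^2\le\tfrac\kappa4\|V\|^2
$$

if $\delta$ is small, independently of $R$. Since also $\|W(t)\|\le R+1$, we obtain

$$
\tfrac\kappa2\|V\|^2\le E\le C_R\|V\|^2. \tag{6}
$$

*Cancellation.* Put $Y=S_WV$. It lies in the dual of $X^0$, with norm at most $C_R\|V\|$, while $P_nJY=\partial_tV-G$ lies in $X^0$. Therefore the integral

$$
(Y\mid P_nJY)=\int\operatorname{Re}\Big(\overline{\widehat Y}\cdot\widehat{P_nJY}\Big)\,d\xi
$$

converges absolutely. Its integrand is zero, because the symbol of $P_nJ$ is a skew-Hermitian matrix. Thus $(Y\mid\partial_tV)=(Y\mid G)$, and the symmetry of $S_W$ gives

$$
\frac d{dt}(S_WV\mid V)=(B(\partial_tW,V)\mid V)+2(S_WV\mid G). \tag{7}
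$$

*Conclusion.* Let $Y_1\in L^2$ be the scalar component of $Y$, and let $G_2$ be the vector component of $G$. Then $\partial_tv=-P_n\nabla Y_1+G_2$, so

$$
\frac d{dt}\|v\|_{H^{-1/2}}^2\le2\|\partial_tv\|_{H^{-1}}\|v\|_{L^2}\le C_R\big(\|V\|+\|G\|\big)\|V\|.
$$

Together with (4), (6) and (7), this gives

$$
E'\le C_R\big(1+\|\partial_tW\|\big)E+C_R\|G\|E^{1/2}.
$$

Apply Gronwall's inequality to $(E+\varepsilon)^{1/2}$, using $\int_0^T(1+\|\partial_tW\|)\,dt\le2$, and let $\varepsilon\to0$. The lemma follows from (6). ∎

## 4. Differentiating the equation

For $N\ge1$, let $\Lambda_N$ be the Fourier multiplier with symbol

$$
m_N(\xi)=\langle\xi\rangle^s\min\{1,\langle\xi\rangle/N\}.
$$

Then $\|\Lambda_1U\|=\|U\|_s$. For large $N$, the quantity $\|\Lambda_NU\|$ measures the high-frequency tail of $U$. Precisely, for $U\in X^s$,

$$
\|\Lambda_NU\|\le\|U\|_s\le N^s\|U\|+\|\Lambda_NU\|,\qquad \lim_{N\to\infty}\|\Lambda_NU\|=0. \tag{8}
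$$

This follows from $m_N\le\langle\xi\rangle^s\le N^s+m_N$ and dominated convergence.

**Lemma 2.** *For $U\in X^s$ and $N\ge1$,*

$$
\Lambda_NF(U)=JS_U\Lambda_NU+G_N(U),\qquad \|G_N(U)\|\le C_2\|U\|_s\|\Lambda_NU\|,
$$

*where $C_2$ is independent of $N$. The map $G_N:X^s\to X^0$ is continuous.*

*Proof.* We drop the index $N$ and put $\Gamma(f,g)=\Lambda(fg)-f\Lambda g-g\Lambda f$. Since $\Lambda$ commutes with $J$ and $L$, the identity holds with

$$
G(U)=-\Big(\sum_j\partial_j\Gamma(\eta,u_j),\ \ \tfrac12\nabla\sum_j\Gamma(u_j,u_j)\Big).
$$

We must therefore bound $\Gamma(\eta,u_j)$ in $H^1$ and $\Gamma(u_j,u_j)$ in $H^{3/2}$. We have

$$
\widehat{\Gamma(f,g)}(\xi)=c_d\int\gamma(\xi-q,q)\,\hat f(\xi-q)\,\hat g(q)\,dq,\qquad
\gamma(p,q)=m(p+q)-m(p)-m(q).
$$

Write $m(\xi)=\mu(\langle\xi\rangle)$, where $\mu(r)=\min\{r^s,r^{s+1}/N\}$. The function $\mu$ is locally Lipschitz, $\mu(r)/r$ is increasing, $\mu(2r)\le2^{s+1}\mu(r)$, and $0\le\mu'(r)\le(s+1)\mu(r)/r$ almost everywhere. Hence both $\mu'(r)$ and $\mu(r)/r$ are at most $Cm(p)/\langle p\rangle$ for $1\le r\le2\langle p\rangle$.

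If $|q|\le|p|$, then $|\langle p+q\rangle-\langle p\rangle|\le|q|$ and $\langle p+q\rangle\le2\langle p\rangle$. Consequently

$$
|\gamma(p,q)|\le|m(p+q)-m(p)|+m(q)\le C\,\frac{\langle q\rangle}{\langle p\rangle}\,m(p)\qquad(|q|\le|p|). \tag{9}
$$

Since $\gamma$ is symmetric, it follows that for all $p,q$,

$$
\begin{aligned}
\langle p+q\rangle\,|\gamma(p,q)|&\le C\,m(p)\,\langle q\rangle+C\,\langle p\rangle^{1/2}\,\langle q\rangle^{1/2}m(q),\\
\langle p+q\rangle^{3/2}|\gamma(p,q)|&\le C\,\langle p\rangle^{1/2}m(p)\,\langle q\rangle+C\,\langle p\rangle\,\langle q\rangle^{1/2}m(q).
\end{aligned}
$$

In each line, the first term covers $|q|\le|p|$ and the second covers $|p|\le|q|$. Use the first line for $\Gamma(\eta,u_j)$ and the second for $\Gamma(u_j,u_j)$. Young's inequality $L^1*L^2\subset L^2$ gives

$$
\|G(U)\|\le C\big(\|\langle\xi\rangle^{1/2}\hat\eta\|_{L^1}+\|\langle\xi\rangle\hat u\|_{L^1}\big)\,\|\Lambda U\|.
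$$

By Cauchy–Schwarz, the sum in parentheses is at most $C\|U\|_s$, because $s-\frac12>\frac d2$. Finally, $G$ is a bounded quadratic map from $X^s$ to $X^0$, so it is continuous. ∎

## 5. Proof of the theorem

Fix $R>0$ and set

$$
A=A(R),\qquad M=3AR,\qquad M_1=C_1(M+M^2),\qquad
T=\min\Big\{1,\ \frac\delta{M_1},\ \frac1{2C_2AM}\Big\}.
$$

This time is non-increasing in $R$.

**Uniform bounds.** Let $\|U_0\|_s\le R$ and $n\in\mathbb N$. The map $P_nF:X^s\to X^s$ is Lipschitz on bounded sets. So the ODE

$$
\partial_tU^n=P_nF(U^n),\qquad U^n(0)=U_0, \tag{10}
$$

has a $C^1$ solution in $X^s$, which continues as long as it stays bounded.

Suppose that $\|U^n\|_s\le M$ on $[0,\tau]$, with $\tau\le T$. By (5), $\int_0^\tau\|\partial_tU^n\|\,dt\le TM_1\le\delta$. By Lemma 2, we may apply Lemma 1 with $W=U^n$, $V=\Lambda_NU^n$ and $G=P_nG_N(U^n)$. This yields

$$
\sup_{[0,\tau]}\|\Lambda_NU^n\|\le A\|\Lambda_NU_0\|+C_2AMT\sup_{[0,\tau]}\|\Lambda_NU^n\|.
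$$

Since $C_2AMT\le\frac12$,

$$
\sup_{[0,\tau]}\|\Lambda_NU^n\|\le2A\|\Lambda_NU_0\|\qquad\text{for all }N\ge1. \tag{11}
$$

For $N=1$ this says $\|U^n\|_s\le2AR<M$. The norm therefore cannot reach $M$ by time $T$. Hence $U^n$ exists on $[0,T]$, and (11) holds with $\tau=T$.

**Comparison.** Let $n\le k$. Let $U^n$ and $\tilde U^k$ solve (10) with cutoffs $n$ and $k$, and with data $U_0$ and $\tilde U_0$ in the ball of radius $R$. Their midpoint $W$ satisfies the hypotheses of Lemma 1. By (3), their difference $V=U^n-\tilde U^k$ solves

$$
\partial_tV=P_nJS_WV+(P_n-P_k)F(\tilde U^k).
$$

The last term has frequencies $|\xi|>n$, so by (5) its $X^0$ norm is at most $M_1n^{3/2-s}$. Since $TM_1\le1$, Lemma 1 gives

$$
\sup_{[0,T]}\|V\|\le A\big(\|U_0-\tilde U_0\|+n^{3/2-s}\big).
$$

Combining this with (8) and (11), we obtain, for every $N\ge1$,

$$
\sup_{[0,T]}\|U^n-\tilde U^k\|_s\le AN^s\big(\|U_0-\tilde U_0\|+n^{3/2-s}\big)+2A\big(\|\Lambda_NU_0\|+\|\Lambda_N\tilde U_0\|\big). \tag{12}
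$$

**Existence.** Take $\tilde U_0=U_0$ in (12). Choosing first $N$ and then $n$ large shows that $(U^n)$ is a Cauchy sequence in $C([0,T];X^s)$. Let $U$ be its limit. Uniformly on $[0,T]$,

$$
\|P_nF(U^n)-F(U)\|\le M_1n^{3/2-s}+\|F(U^n)-F(U)\|\longrightarrow0 .
$$

Passing to the limit in the integrated form of (10) gives $U(t)=U_0+\int_0^tF(U(t'))\,dt'$. So $U$ solves (1).

**Continuous dependence.** Let $n,k\to\infty$ in (12). By (8), $\|\Lambda_N\tilde U_0\|\le\|\Lambda_NU_0\|+\|U_0-\tilde U_0\|_s$, and so

$$
\sup_{[0,T]}\|U-\tilde U\|_s\le A(N^s+2)\|U_0-\tilde U_0\|_s+4A\|\Lambda_NU_0\|.
$$

Given $U_0$, choose $N$ to make the last term as small as desired. For this $N$, the first term tends to zero as $\tilde U_0\to U_0$ in $X^s$.

**Uniqueness.** Let $U,\tilde U\in C([0,T'];X^s)$ be solutions with the same initial value. Both belong to $C^1([0,T'];X^0)$. Let $t_0$ be the largest time such that they agree on $[0,t_0]$, and suppose that $t_0<T'$.

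For small $\varepsilon>0$, their midpoint $W$ satisfies $\int_{t_0}^{t_0+\varepsilon}\|\partial_tW\|\,dt\le\delta$. By (3), Lemma 1 applies to $V=U-\tilde U$ on $[t_0,t_0+\varepsilon]$, with $n=\infty$, $G=0$ and any $R>\|W(t_0)\|_s$. Thus $V=0$ on this interval, a contradiction. ∎

**Remark.** The two assumptions on the data in [KP] propagate if they are imposed. The curl of $u$ is constant in time, because $\partial_tu$ is a gradient. Non-cavitation persists for a short time, because $\eta\in C([0,T];L^\infty)$. In [KP], non-cavitation serves to make the energy coercive. Here the term $\lambda\|v\|_{H^{-1/2}}^2$ does this for all data.
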